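# A conserving, gapless and stable model of the Bose gas with exchange and a continuous transition

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a mean-field model of the homogeneous Bose gas that includes exchange, is conserving and gapless, and condenses in a single second-order transition at the ideal-gas temperature. Its internal lines are Bogoliubov propagators, and its static ring diagrams are screened by the Hartree–Fock dielectric function of the critical gas. For every temperature, density and coupling $g>0$ we show that the homogeneous equilibrium is unique, that $\partial\mu/\partial n>g(\pi^2-8)/(\pi^2-4)$, and that there is no exponentially growing mode at any wavelength. The Green's function and the density autocorrelation function are given explicitly and have a common denominator. The generalized Ward identities, the compressibility sum rule and the Kohn theorem hold, as do the Hugenholtz–Pines, Josephson, Nepomnyashchii and Gavoret–Nozières relations. For weak interaction the model reproduces Beliaev's theory down to zero temperature. On approach to the critical region from below it also gives the exact two-loop term of the compressibility.

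## I. Introduction

Experiments on dilute Bose gases cover the whole range from the nearly pure condensate to the normal gas. An approximation meant for this range should respect the exact relations that follow from particle conservation and broken gauge symmetry. It has long been known that these are hard to satisfy together [1,2].

Fliesser, Reidl, Szépfalusy and Graham [3] showed that a Hartree–Fock model within the dielectric formalism passes five such tests. Their model extends the Hartree model [4] by exchange, and its density response is that of Minguzzi and Tosi [5]. They noted two limitations: the model fails for $T\lesssim gn_c$, and its transition is of first order. They left open the construction of a mean-field model with exchange that passes the same tests and has a second-order transition near the ideal-gas temperature.

Later work has achieved parts of this goal. Kita [6] obtained a conserving and gapless theory by reversing the sign of the anomalous average in the self-energy; see also [7]. The closely related auxiliary-field theory of Cooper *et al.* [8,9] has a condensate that vanishes continuously at fixed density. However, it has an additional paired phase, and at weak coupling its compressibility is negative next to the transition (Sec. IV B). Yukalov and Kleinert [10] remove the gap with a second chemical potential. Linear response about the Hartree–Fock–Bogoliubov state is gapless and conserving [1,11], but it leaves the thermodynamics unchanged.

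Watabe and Ohashi [12] incorporated the Nepomnyashchii identity into diagrammatic approximations. Watabe's survey [13] nevertheless found no practical approximation satisfying all the exact relations it lists. Most recently, Heinrich, Wowchik and Berges [14] obtained a continuous transition by solving a self-consistent $1/N$ expansion numerically. In such schemes the symmetry-preserving response functions require additional vertex equations, and we know of no proof of their stability.

Here we solve the problem posed in [3] and also remove the restriction at low temperature. The model satisfies the relations listed in [13] as well, and its stability can be proved. We take the form of the mean fields from [6,8], and we define correlation functions by linear response as in [1,11]. Screening by critical bubbles is familiar from [4,15], and local functionals for superfluid dynamics from [16]. The new ingredient is a specific screening term with no fitted parameter. This term is part of the definition of the model: our results are exact statements about that model, not about the microscopic Hamiltonian.

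Section II defines the model and derives its equation of state and correlation functions. Section III treats dynamical stability and the phonon. Section IV compares the model with perturbation theory, and Sec. V discusses Galilean invariance and the limits of validity. The Ward identities are proved in the appendix.

## II. The model

### A. Exact relations

We set $\hbar=k_B=1$ and write

$$g=\frac{4\pi a_s}{m},\quad \varepsilon_p=\frac{p^2}{2m},\quad \int_p=\int\!\frac{d^3p}{(2\pi)^3},\quad \lambda=\sqrt{\frac{2\pi}{mT}},\quad n_*=\frac{\zeta(3/2)}{\lambda^3}.$$

The Bose function is $f(E)$, the Matsubara frequencies are $\omega_l=2\pi lT$, and $\int_P=\int_pT\sum_l$. The total, condensate and superfluid densities are $n$, $n_c$ and $n_s$. The density autocorrelation function is $\chi$. The amplitude and phase propagators are $G_\pm$, which equal $G_{11}\pm G_{12}$ at $\omega=0$.

Three of the tests of [3] are common poles of $G$ and $\chi$, the generalized Ward identities [17], and the Kohn theorem. The other two are the Hugenholtz–Pines relation and the compressibility sum rule,

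$$\mu=\Sigma_{11}(0)-\Sigma_{12}(0),\qquad \lim_{k\to0}\chi(k,0)=-\frac{\partial n}{\partial\mu}\Big|_T. \tag{2.1}$$

We add the Josephson relation [18] and the Nepomnyashchii identities [19,13] for the anomalous self-energy and the density vertex $\Lambda$. For $k\to0$ they read

$$G_-(k,0)\simeq-\frac{2mn_c}{n_sk^2},\qquad \Sigma_{12}(k,0)\to0,\qquad \Lambda(k,0)\to0. \tag{2.2}$$

At $T=0$ we also require the Gavoret–Nozières form [20] for small $k$ and $\omega$,

$$G_-(k,\omega)\simeq\frac{n_c}{n}\,\frac{2mc^2}{\omega^2-c^2k^2},\qquad mc^2=n\frac{\partial\mu}{\partial n}. \tag{2.3}$$

### B. Mean fields and screening

Split the field as $\hat\Psi=\Phi+\hat\psi$. In an external potential $V$ and with a particle source $\eta$, the equations of motion are

$$i\partial_t\Phi=h\Phi-\Delta\Phi^*+\eta,\qquad i\partial_t\hat\psi=h\hat\psi+\Delta\hat\psi^\dagger,\qquad h=-\frac{\nabla^2}{2m}+V+2gn-\mu. \tag{2.4}$$

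The term $2gn$ contains the direct and exchange interactions. The fields $n$ and $\Delta$ are determined locally by

$$n=|\Phi|^2+\tilde n,\qquad \Phi^2-\tilde m=u'(|\Delta|)\frac{\Delta}{|\Delta|}. \tag{2.5}$$

Here $\tilde n=\langle\hat\psi^\dagger\hat\psi\rangle$, and $\tilde m=\langle\hat\psi\hat\psi\rangle+\Delta\int_p(2\varepsilon_p)^{-1}$ includes the usual pseudopotential subtraction. These are Hamiltonian equations with the interaction density

$$gn^2+u(|\Delta|)-\mathrm{Re}\big[\Delta^*(\Phi^2-\langle\hat\psi\hat\psi\rangle)\big]+|\Delta|^2\int_p\frac1{4\varepsilon_p}, \tag{2.6}$$

which is stationary in $\Delta$.

If $u=\Delta^2/2g$, the substitution $\hat\psi\to i\hat\psi$ gives the theory of [8]. If the pairing of the noncondensed atoms is dropped as well, one obtains the model of [3,5].

To choose $u$, consider the zero-frequency ring diagrams of second and higher order in $\Delta$. Dividing each interaction line by a dielectric function $1+q_0/q$ gives

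$$R(\Delta)=\frac T2\int_q\left[\ln\Big(1+\frac{2\Delta}{\varepsilon_q(1+q_0/q)}\Big)-\frac{2\Delta}{\varepsilon_q(1+q_0/q)}\right]. \tag{2.7}$$

The free energy of the quasiparticles of (2.4) contains the unscreened sum, with $q_0=0$:

$$R_0(\Delta)=-\frac C3(2\Delta)^{3/2},\qquad C=\frac{m^{3/2}T}{\sqrt2\,\pi}=\frac{2\sqrt{\pi/T}}{\lambda^3}. \tag{2.8}$$

Since $R_0''\to-\infty$ as $\Delta\to0$, no smooth $u$ can make the free energy convex in $\Delta$ at the transition.

Near the transition, however, the thermal cloud screens strongly. The static bubble of the critical ideal gas is $\chi^0(q,0)=-m^2T/2q$ for $q\lambda\ll1$. The Hartree–Fock dielectric function $1-2g\chi^0$ of [3] therefore gives

$$q_0=gm^2T. \tag{2.9}$$

We define the model by replacing $R_0$ with $R$:

$$u(\Delta)=\frac{\Delta^2}{2g}+v(\Delta),\qquad v(\Delta)=e^{-\Delta/2\pi T}\,[R(\Delta)-R_0(\Delta)]. \tag{2.10}$$

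The exponential switches off this classical correction when $\Delta$ exceeds the first Matsubara frequency, and $v=0$ at $T=0$. Its particular form is a choice that does not enter the results of Sec. IV.

From (2.7), $R''=-2T\int_q[\varepsilon_q(1+q_0/q)+2\Delta]^{-2}$. Hence $R_0''\le R''<0$, and

$$R''(\Delta)\ge R''(0)=-\frac{4m^2T}{\pi^2}\int_0^\infty\!\frac{dq}{(q+q_0)^2}=-\frac{4}{\pi^2g}. \tag{2.11}$$

### C. Equation of state

Consider a homogeneous state at rest, and choose the phase so that $\Delta\ge0$. Write $2gn-\mu=\gamma+\Delta$. A thermal state of the quasiparticles requires $\gamma\ge0$. With

$$a=\varepsilon_p+\gamma,\qquad b=a+2\Delta,\qquad E=\sqrt{ab},\qquad D=\omega_l^2+ab,$$

the free-energy density is

$$\begin{aligned}F(\gamma,\Delta)&=gn^2+u(\Delta)+\Omega(\gamma,\Delta)-(\gamma+\Delta)n,\\ \Omega&=\int_p\Big[\frac{E-a-\Delta}2+\frac{\Delta^2}{4\varepsilon_p}+T\ln(1-e^{-E/T})\Big].\end{aligned} \tag{2.12}$$

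One has $\partial_\gamma\Omega=\tilde n$ and $\partial_\Delta\Omega=\tilde n+\tilde m$, where

$$\tilde n=\int_p\Big[\frac{a+\Delta}{E}\big(f(E)+\tfrac12\big)-\tfrac12\Big],\qquad \tilde m=\Delta\int_p\Big[\frac1{2\varepsilon_p}-T\sum_l\frac1D\Big]. \tag{2.13}$$

The condensate equation is $(\gamma+\Delta)\Phi=\Delta\Phi^*$. For $\Delta>0$ it makes $\Phi$ real, with $\gamma\Phi=0$. For $\Delta=0$, Eq. (2.5) gives $\Phi=0$, because $u'(0)=0$. The equilibrium conditions are thus

$$\partial_\Delta F=0,\qquad \partial_\gamma F=-n_c\le0,\qquad \gamma n_c=0. \tag{2.14}$$

Since $\tilde n$ decreases with $\gamma$, $F$ is strictly concave in $\gamma$. The central property of the model is that, for all $g>0$, $T\ge0$, $\gamma\ge0$ and $\Delta>0$,

$$\partial_\Delta^2F>\frac\kappa g,\qquad \kappa=1-\frac4{\pi^2}>\frac12. \tag{2.15}$$

To prove this, start from

$$\partial_\Delta^2\Omega=\int_p\Big[\frac1{2\varepsilon_p}-T\sum_l\frac{2a^2}{D^2}\Big]. \tag{2.16}$$

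At $T=0$ the frequency integral is at most $1/2a$ and $v=0$, so (2.15) follows at once.

Now let $T>0$. The term $l=0$ is $-2T\int_pb^{-2}\ge R_0''$. For the other terms we use

$$\frac{2a^2}{D^2}\le\frac{2a^2}{(\omega_l^2+a^2)^2}=\frac1{\omega_l^2+a^2}-\partial_a\frac{a}{\omega_l^2+a^2}.$$

The sum $T\sum_{l\ne0}a/(\omega_l^2+a^2)=\frac12\coth(a/2T)-T/a$ increases with $a$, and $a\ge\varepsilon_p$. Therefore

$$\partial_\Delta^2\Omega\ge R_0''+\nu,\qquad \nu=\int_p\Big[\frac1{2\varepsilon_p}-T\sum_{l\neq0}\frac1{\omega_l^2+\varepsilon_p^2}\Big]=\int_p\frac{T/\varepsilon_p-f(\varepsilon_p)}{\varepsilon_p}=\frac{2|\zeta(1/2)|}{T\lambda^3}. \tag{2.17}$$

Next put $x=\Delta/2\pi T$ and $\theta(\Delta)=e^{-x}$. Then

$$(v+R_0)''=\theta R''+(1-\theta)R_0''+2\theta'(R-R_0)'+\theta''(R-R_0).$$

The last term is nonnegative, and $0\le(R-R_0)'\le-R_0'=C\sqrt{2\Delta}$. Using (2.11),

$$(v+R_0)''\ge-\frac4{\pi^2g}-\frac{\sqrt2}{T\lambda^3}\Big[\frac{1-e^{-x}}{\sqrt{2x}}+2\sqrt{2x}\,e^{-x}\Big].$$

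The bracket is at most $2^{-1/2}+2e^{-1/2}<2$. Since $|\zeta(1/2)|=1.460\ldots>\sqrt2$, we obtain

$$u''+R_0''+\nu>\kappa/g. \tag{2.18}$$

Together with (2.17), this proves (2.15).

Every solution of (2.14) is therefore a saddle point of a strictly concave–convex function, and there is at most one. We now exhibit it.

For $n\le n_*$ the solution is $\Delta=n_c=0$, with $-\gamma$ the chemical potential of the ideal gas. This is the Hartree–Fock normal gas.

For $n>n_*$ set $\gamma=0$ and $W(\Delta)=u(\Delta)+\Omega(0,\Delta)$. The equations become

$$n=W'(\Delta),\qquad \mu=2gn-\Delta,\qquad n_c=u'+\tilde m. \tag{2.19}$$

Because $W'(0)=n_*$ and $W''>\kappa/g$, the first equation has exactly one root. It remains to check that $n_c>0$. Separating $l=0$ in (2.13) gives $\tilde m\ge\frac12R_0'+\nu\Delta$. Integrating (2.18) then yields

$$n_c>\kappa\Delta/g+C\sqrt{\Delta/2}>0. \tag{2.20}$$

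Thus the model has neither a metastable branch nor a paired phase without condensate.

In the normal phase $\partial\mu/\partial n\ge2g$. In the condensed phase

$$\frac{\partial\mu}{\partial n}=2g-\frac1{W''}>\frac{\pi^2-8}{\pi^2-4}\,g. \tag{2.21}$$

Since $\mu(n)$ is also continuous, the free energy is strictly convex in $n$, and there is no phase coexistence.

As $\Delta\to0$ we have $(v+R_0)''\to-4/\pi^2g$. The remaining part of (2.16) tends to $\nu+\int_p[T/\varepsilon_p^2+f'(\varepsilon_p)]=3\nu/2$. Hence

$$gW''(0)=\kappa+6|\zeta(\tfrac12)|\frac{a_s}\lambda,\qquad \Delta\simeq\frac{n-n_*}{W''(0)},\qquad n_c\simeq C\sqrt{\Delta/2}. \tag{2.22}$$

Both $\gamma$ and $\Delta$ are continuous at $n=n_*$. So are the condensate density, the chemical potential and the entropy $-\partial_TF$. The derivative $\partial\mu/\partial n$ has the finite jump $-1/W''(0)$. The transition is therefore of second order and occurs at the ideal-gas temperature.

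### D. Correlation functions

We linearize about the condensed state. In terms of real components, write

$$\hat\psi=\frac{\hat\varphi_1+i\hat\varphi_2}{\sqrt2},\qquad \delta\Phi=\frac{\xi_1+i\xi_2}{\sqrt2},\qquad \eta=\frac{j_1+ij_2}{\sqrt2},\qquad \delta\Delta=d_1+id_2.$$

Introduce the column vectors $e=(1,1,0)$, $e'=(1,-1,0)$ and $e_3=(0,0,1)$. The quasiparticles feel the perturbation $\frac12\sum_iy_i\,\hat\varphi^T\tau_i\hat\varphi$, where

$$y=(\delta V+2g\,\delta n)\,e+d_1e'+d_2e_3,\qquad \tau_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad \tau_2=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad \tau_3=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

The three subtracted averages $\frac12\langle\hat\varphi^T\tau_i\hat\varphi\rangle$ change by $-\Pi y$, with the bubble matrix

$$\Pi_{ij}(k,\omega)=\frac12\int_P\mathrm{tr}\,(\tau_i\mathcal G'\tau_j\mathcal G)-Z_{ij}\int_p\frac1{2\varepsilon_p},\qquad \mathcal G=\frac1D\begin{pmatrix}a&-\omega_l\\ \omega_l&b\end{pmatrix}. \tag{2.23}$$

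Here $Z=\frac14e'e'^T+e_3e_3^T$. Inside bubbles, unprimed quantities are taken at $(\mathbf p-\mathbf k/2,\omega_l)$ and primed ones at $(\mathbf p+\mathbf k/2,\omega_l-i\omega)$. The result is continued from Matsubara frequencies to $\mathrm{Im}\,\omega>0$.

With $X=\sqrt{2n_c}$, the condensate equation becomes

$$L\xi+\Gamma^Ty+j=0,\qquad L=\begin{pmatrix}\varepsilon_k&-i\omega\\ i\omega&\varepsilon_k+2\Delta\end{pmatrix},\qquad \Gamma^T=X\begin{pmatrix}0&1&0\\0&0&-1\end{pmatrix}. \tag{2.24}$$

The conditions (2.5) become

$$\Gamma\xi-\Pi y=\frac{\delta n}2e-\frac{u''d_1}2e'-\frac{u'd_2}{\Delta}e_3=B(y-e\,\delta V),\qquad B=\frac{ee^T}{8g}-\frac{u''}4e'e'^T-\frac{u'}\Delta e_3e_3^T. \tag{2.25}$$

Setting $S=B+\Pi$, we obtain the linear system

$$M\begin{pmatrix}\xi\\y\end{pmatrix}=-\begin{pmatrix}j\\ e\,\delta V/4g\end{pmatrix},\qquad M=\begin{pmatrix}L&\Gamma^T\\ \Gamma&-S\end{pmatrix}. \tag{2.26}$$

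Since $\delta n=(e^Ty-2\delta V)/4g$, the functions $G=\delta\xi/\delta j$ and $\chi=\delta n/\delta V$ are

$$G=-(L+\Gamma^TS^{-1}\Gamma)^{-1},\qquad \chi=-\frac1{2g}+\frac{e^TS^{-1}e}{16g^2}+\bar\Lambda G\Lambda. \tag{2.27}$$

The density vertices are $\Lambda=\Gamma^TS^{-1}e/4g$ and $\bar\Lambda=e^TS^{-1}\Gamma/4g$. The diagonal elements of $G$ are $G_\pm$. Both functions are built from $M^{-1}$, so they have the common denominator $\det M$. Its zeros are the joint single-particle and density modes.

As the transition is approached at fixed $k\neq0$ and $\mathrm{Im}\,\omega>0$, the quantities $u''$ and $u'/\Delta$ diverge. Meanwhile $\Pi$ stays finite and $X\to0$. Hence $S^{-1}\to ee^T/(e^TSe)$, with $e^TSe\to1/2g-\chi^0$. Equations (2.27) tend to the Hartree–Fock Green's function and to

$$\chi=\frac{\chi^0}{1-2g\chi^0}.$$

These forms hold throughout the normal phase, where $u'\propto|\Delta|^{1/2}$ excludes a linear response of $\Delta$. The correlation functions therefore join those of [3] continuously at the transition.

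We shall need one identity for the bubbles. Let

$$z=(i\omega,i\omega,2\Delta),\qquad w=\frac{\mathbf p\cdot\mathbf k}m,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

Matrix multiplication gives $\sum_iz_i\tau_i=J\mathcal G^{-1}-\mathcal G'^{-1}J+wJ$. Inserting this in (2.23), we find

$$\Pi z=-2\tilde m\,e_3+\rho,\qquad \rho=-\frac12\int_P\frac{w}{DD'}\big(a'\omega_l+a\omega_l',\;\; b'\omega_l+b\omega_l',\;\; 2\Delta w\big). \tag{2.28}$$

### E. Static limit

At $\omega=0$ the elements $\Pi_{13}$ and $\Pi_{23}$ and their transposes vanish, because their summands are odd in $\omega_l$. Equations (2.28) and (2.19) give

$$-S_{33}(k,0)=\frac{u'}\Delta-\Pi_{33}(k,0)=\frac{n_c}\Delta+I(k),\qquad I(k)=\frac12\int_P\frac{w^2}{DD'}\ge0. \tag{2.29}$$

Comparison of (2.23) with (2.16) gives

$$u''-4\Pi_{11}(k,0)=W''+\int_P\Big(\frac aD-\frac{a'}{D'}\Big)^2\ge W''. \tag{2.30}$$

For the phase propagator we obtain

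$$-G_-^{-1}(k,0)=\varepsilon_k+2\Delta+\frac{2n_c}{S_{33}}\simeq\varepsilon_k\Big[1+\frac{4\Delta^2}{3n_c}\int_P\frac{\varepsilon_p}{D^2}\Big]. \tag{2.31}$$

This vanishes at $k=0$, which is the Hugenholtz–Pines relation. Integrating $\tilde n$ in (2.13) by parts gives

$$\tilde n=-\frac23\int_p\varepsilon_pf'(E)+\frac{2\Delta^2}3\int_p\varepsilon_p\Big[\frac{f+\frac12}{E^3}-\frac{f'}{E^2}\Big]=n_n+\frac{4\Delta^2}3\int_P\frac{\varepsilon_p}{D^2}.$$

The first term, $n_n$, is Landau's normal density. It is also the normal density defined by the transverse current response of the model, since a transverse field does not couple to $y$. With $n_s=n-n_n$, the bracket in (2.31) equals $n_s/n_c$. This is the Josephson relation.

In the amplitude block, as $k\to0$, $S_{12}$ stays finite and $4S_{11}\to1/2g-W''<0$. The element $S_{22}$ contains $\frac12\int_Pbb'/DD'$. It diverges as $m^2T/4k$ for $T>0$, and logarithmically for $T=0$. This block of $S^{-1}$ therefore tends to $\mathrm{diag}(1/S_{11},0)$, and

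$$-G_+^{-1}(k,0)=\varepsilon_k+\frac{2n_c}{S_{22}-S_{12}^2/S_{11}}\to0. \tag{2.32}$$

It follows that $2\Sigma_{12}=G_-^{-1}-G_+^{-1}\to0$. Moreover, $\Lambda$ and $\bar\Lambda G\Lambda$ are both $O(1/S_{22})$. This completes the proof of (2.2). Finally,

$$\lim_{k\to0}\chi(k,0)=-\frac1{2g}+\frac1{16g^2S_{11}(0,0)}=-\frac1{2g-1/W''}. \tag{2.33}$$

By (2.21), this is the compressibility sum rule. It is exhausted by the irreducible part of $\chi$, as in the exact theory [13].

## III. Dynamics

### A. Stability at all wavelengths

The identities above do not by themselves exclude growing modes. We now exclude them by an energy argument of the kind used by Mermin [21].

Let $k\ne0$ and $\mathrm{Im}\,\omega>0$. For any solution of (2.26), define

$$Q=-\frac{\mathrm{Im}\,[\omega(j^\dagger\xi+\delta V^*\delta n)]}{\mathrm{Im}\,\omega}.$$

The difference $L(\omega)-L(0)$ is $\omega$ times a Hermitian matrix. Equation (2.24) therefore gives

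$$\mathrm{Im}[\omega(y^\dagger\Gamma+j^\dagger)\xi]=-\xi^\dagger L(0)\xi\;\mathrm{Im}\,\omega.$$

Eliminating $\Gamma\xi$ with (2.25), we get

$$Q=\xi^\dagger L(0)\xi+2g|\delta n|^2-u''|d_1|^2-\frac{u'}\Delta|d_2|^2+\frac{\mathrm{Im}[\omega\,y^\dagger\Pi y]}{\mathrm{Im}\,\omega}. \tag{3.1}$$

With a momentum cutoff and before subtraction, the bubble has the Lehmann representation $\int d\sigma(s)\,s/(s-\omega)$. The matrix measure $d\sigma$ is positive semidefinite. For any vector $y_0$, set $Y(s)=y_0-sy/(s-\omega)$. Expanding $\int Y^\dagger d\sigma\,Y\ge0$ gives

$$\frac{\mathrm{Im}[\omega\,y^\dagger\Pi(k,\omega)y]}{\mathrm{Im}\,\omega}\ge2\,\mathrm{Re}\,[y_0^\dagger\Pi(k,\omega)y]-y_0^\dagger\Pi(k,0)y_0. \tag{3.2}$$

The subtraction in (2.23) changes the difference of the two sides by a multiple of $(y-y_0)^\dagger Z(y-y_0)$. We choose

$$y_0=y-y_2e=(2d_1,0,d_2).$$

Since $Ze=0$, inequality (3.2) then holds for the subtracted bubble, and the cutoff can be removed.

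Now insert (3.2) in (3.1), and take $\Pi y$ from (2.25):

$$\begin{aligned}Q\ge{}&\varepsilon_k|\xi|^2+2\Delta|\xi_2|^2-2X\,\mathrm{Re}(d_2^*\xi_2)+\Big[\frac{u'}\Delta-\Pi_{33}(k,0)\Big]|d_2|^2\\&+2g|\delta n|^2-2\,\mathrm{Re}(d_1^*\delta n)+\big[u''-4\Pi_{11}(k,0)\big]|d_1|^2.\end{aligned}$$

By (2.29), (2.30) and (2.15), the right-hand side is bounded below by a sum of squares:

$$Q\ge\varepsilon_k|\xi|^2+2\Delta\Big|\xi_2-\frac{Xd_2}{2\Delta}\Big|^2+2g\Big|\delta n-\frac{d_1}{2g}\Big|^2+\frac{\pi^2-8}{2\pi^2g}|d_1|^2. \tag{3.3}$$

Without sources $Q=0$, which forces $\xi=0$ and $y=0$. Hence $\det M$ has no zero in the upper half-plane, for any wave number, temperature or coupling.

With sources, $Q\ge0$ gives $\mathrm{Im}(\omega\chi)\le0$ and $\mathrm{Im}(\omega\,j^\dagger Gj)\le0$. Both spectral functions therefore have the sign required in thermal equilibrium. In the normal phase the same argument applies with $d_1=d_2=0$ and $y_0=0$.

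### B. The phonon at zero temperature

Let $T=0$, so that $n_s=n$. Take $\omega$ imaginary and of order $k\to0$. The infrared integrals are now four-dimensional, with $D\simeq\omega_l^2+\Delta p^2/m$. Thus $S_{11}$ and $S_{12}$ tend to their static limits, while $S_{22}=O(\ln k)$. In (2.28), parity gives $\rho_{1,2}=o(k)$. The calculation of Sec. II E gives $2\Delta\rho_3=-\tilde nk^2/m+o(k^2)$.

Consider the five-component vector $\Xi(\omega)=(0,X;z)$, which describes a local change of phase. Equations (2.19) and (2.28) give

$$M\Xi=\Big(0,\;X\varepsilon_k;\;-\frac{i\omega}{4g}e-\rho\Big),\qquad \Xi(-\omega)^TM\,\Xi(\omega)=\frac{nk^2}m-\frac{\omega^2}{2g}+o(k^2).$$

Use $\Xi$ as a basis vector in place of the $y_3$ axis, and eliminate the other four variables. Note that $M(\omega)^T=M(-\omega)$. The inverse of the remaining $4\times4$ block, restricted to $(y_1,y_2)$, tends to $-\mathrm{diag}(1/S_{11},0)$. The coupling $X\varepsilon_k$ contributes only at higher order. By (2.33), the Schur complement is therefore

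$$\frac{nk^2}m-\frac{\omega^2}{2g}+\frac{\omega^2}{16g^2S_{11}}+o(k^2)=\frac{nk^2}m-\omega^2\frac{\partial n}{\partial\mu}+o(k^2). \tag{3.4}$$

To leading order, $G_-$ is $-X^2$ divided by (3.4). This is (2.3), with the sound velocity given by the model's own equation of state.

## IV. Analytical results for weak interaction

### A. The Bogoliubov branch

The loop expansion is the limit $g\to0$ at fixed $\Delta$, $T$, $k$ and $\omega$. In this limit $v$ and its derivatives are $O(g\ln g)$, as Eq. (4.2) below shows. We expand

$$S^{-1}=B^{-1}-B^{-1}\Pi B^{-1}+\dots$$

and use $\mu=g(n_c+2\tilde n+\tilde m)+O(g^2\ln g)$. The result is

$$-G^{-1}=\begin{pmatrix}\varepsilon_k-\mu+2gn+g(n_c+\tilde m)&-i\omega\\ i\omega&\varepsilon_k-\mu+2gn-g(n_c+\tilde m)\end{pmatrix}-2g^2n_c\,N^T\Pi N+O(g^2\ln g). \tag{4.1}$$

The matrix $N$ has the columns $(3,1,0)$ and $(0,0,1)$. These are the cubic vertices of the contact interaction, which couples $\xi_1$ to $gX(3\hat\varphi_1^2+\hat\varphi_2^2)/2$ and $\xi_2$ to $gX\{\hat\varphi_1,\hat\varphi_2\}/2$.

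Equation (4.1) is thus the complete one-loop inverse propagator of Beliaev's theory and its finite-temperature extension [22,23]. The leading frequency shifts and damping rates of that theory carry over. For example, phonons at $T\gg gn_c$ are damped at the rate $(3\pi/8)a_sTk$ [23], whereas the model of [3] gives $4/3$ in place of $3\pi/8$.

At $T=0$ we have $\Omega(0,\Delta)=8m^{3/2}\Delta^{5/2}/15\pi^2$. This gives the Lee–Huang–Yang energy

$$F=\frac{gn^2}2\Big[1+\frac{128}{15\sqrt\pi}\sqrt{na_s^3}+\dots\Big].$$

For $T\ll\Delta$ the term $v$ is exponentially small. The thermal free energy is then the phonon expression $-\pi^2T^4/90c_0^3$, with $c_0^2=\Delta/m$.

### B. Approach to the transition

Put $K=\sqrt{4m\Delta}$. The derivative of (2.7) is an elementary integral:

$$R'=-\frac{mT}{\pi^2}\left[\frac{K^2-q_0^2/2}{\sqrt{K^2-q_0^2/4}}\arccos\frac{q_0}{2K}-q_0\ln\frac K{q_0}\right], \tag{4.2}$$

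continued analytically for $K<q_0/2$. Now let $a_s/\lambda\to0$ at fixed $\Delta/(gC)^2$. The equation of state (2.19) reduces to

$$t\equiv n-n_*=\frac\Delta g+R'(\Delta),\qquad \mu=2gn-\Delta. \tag{4.3}$$

To test the value (2.9), set $q_0=s\,gm^2T$ for the moment. For $K\gg q_0$,

$$R'=-C\sqrt{2\Delta}+2s\,gC^2\big[\ln(K/q_0)+\tfrac12\big]+\dots$$

Inverting (4.3) for $t\gg gC^2$ gives

$$\frac{\partial\mu}{\partial n}=g\Big[1-\Big(\frac{gC^2}{2t}\Big)^{1/2}+s\,\frac{gC^2}t+\dots\Big]. \tag{4.4}$$

The exact coefficient of the last term can be found independently. In this regime the gas is described by three-dimensional classical $|\Psi|^4$ theory [24]. Apart from the tadpole, the only ultraviolet divergence in the relation between $\mu$ and $t$ comes from the second-order self-energy. For a cutoff $p_{\max}$ and an infrared scale $K$, it is

$$-\frac{2g^2}T\int d^3r\Big(\frac{mT}{2\pi r}\Big)^3=-2g^2C^2\ln\frac{p_{\max}}K.$$

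The prefactor $2g^2C^2=32\pi(a_s/\lambda)^2T$ is that of the known logarithm in the critical chemical potential [24].

In the loop expansion the only infrared scale is $\sqrt{mgt}$. By dimensional analysis, the exact two-loop term of $\mu$ is therefore $g^2C^2\ln t$ plus a constant. This requires $s=1$ in (4.4). The screening wave number (2.9) is thus the unique one that makes the compressibility exact through two loops in this regime.

Exchange in the dielectric function is also needed for stability. In the limit (4.3) one has $gW''(0)=1-4/(\pi^2s)$, so $\partial\mu/\partial n$ is positive at the transition only for $s>8/\pi^2$. Hartree screening, $s=1/2$, fails this condition.

Finally, suppose that $v$ is omitted, as in [8]. The same limit gives

$$n_c=\frac\Delta g-C\sqrt{\Delta/2},\qquad W''=\frac1g-\frac C{\sqrt{2\Delta}}.$$

The condensate then vanishes at $\sqrt{2\Delta}=gC$, where $\Delta$ is still nonzero. On the adjoining interval $gC<\sqrt{2\Delta}<2gC$ one has $0<W''<1/2g$, and hence $\partial\mu/\partial n<0$. The continuous transition of the unscreened theory thus lies at the end of a mechanically unstable part of its condensed branch. The term (2.10) removes this instability together with the paired phase.

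## V. Discussion and conclusion

It remains to check the Kohn theorem [25]. Let $V$ be harmonic, let $\mathbf r_0(t)$ be a classical trajectory in it, and put $\vartheta=m\dot{\mathbf r}_0\cdot(\mathbf r-\mathbf r_0/2)$. Displace any source-free solution by $\mathbf r_0(t)$. Then multiply $\Phi$ and $\hat\psi$ by $e^{i\vartheta}$, and $\Delta$ by $e^{2i\vartheta}$. This is a symmetry of the one-particle Schrödinger equation, and the remaining terms of (2.4) and (2.5) are local and gauge covariant. The result is therefore again a solution. The center of mass oscillates at the trap frequencies without damping, and for $V=0$ the model is Galilean invariant.

The model thus passes all five tests of [3], includes exchange, and has a single second-order transition at the ideal-gas temperature. It also obeys (2.2) and (2.3), extends to $T=0$, and is thermodynamically and linearly stable.

It is still a collisionless mean-field theory, and its limits are as follows.

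- The screening term is a local, instantaneous prescription evaluated with the critical bubble at the equilibrium temperature. It is meant for equilibrium and linear response. Although the proofs hold for every $g>0$, quantitative accuracy is claimed only for weak interaction.
- The critical behavior is not that of the XY model. Equation (2.22) gives $n_c\propto(T_c-T)^{1/2}$, whereas the true exponent is near $0.70$. The shift $\delta T_c/T_c\simeq1.3\,a_sn^{1/3}$ [26] is absent. Numerical schemes such as [14] do produce a shift and an anomalous dimension.
- Equation (2.32) gives $-G_+\simeq m^2T/(8n_ck)$. The power of $k$ is exact, but the amplitude lacks the factor $(n_c/n_s)^2$ required by phase fluctuations. Similarly, the velocity $c_0$ of the internal lines equals $c$ only to leading order. Both discrepancies vanish at weak coupling outside the critical region.

Within these limits, the single equation $\det M=0$ gives the excitation branches from the ground state up to the transition. There the response passes continuously into that of the normal Hartree–Fock gas.

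## Appendix

For $\eta=0$, the pair terms in (2.4) contribute $-2\,\mathrm{Im}[\Delta(\Phi^2-\tilde m)^*]$ to $\partial_tn$. This vanishes by (2.5), so particle number is conserved locally. We now derive the Ward identities in the form used in [3,17].

Introduce a longitudinal vector potential by $-i\nabla\to-i\nabla-\mathbf A$. The regular, that is proper and irreducible, parts are the responses at prescribed $\Phi$, $\mathbf A$ and Hartree potential $U=V+gn$. The exchange field $gn$ and the pair field $\Delta$ still adjust self-consistently.

Let $\mathcal J$ be the longitudinal gauge-invariant momentum density, and let $\mathcal E=(-i\partial_t+h)\Phi-\Delta\Phi^*$. An index $\alpha=1,2$ denotes a field or its conjugate, and as a factor $\alpha$ stands for $+1$ or $-1$. The regular parts are defined by

$$\begin{aligned}\delta n&=\chi^{(r)}_{nn}\delta U-\chi^{l(r)}_{Jn}A/m+\Lambda^{(r)}_\beta\delta\Phi_\beta,\\ \delta\mathcal J&=\chi^{l(r)}_{Jn}\delta U-(\chi^{l(r)}_{JJ}+mn)A/m+\Lambda^{l(r)}_\beta\delta\Phi_\beta,\\ \delta\mathcal E_\alpha&=(\varepsilon_k-\mu-\alpha\omega)\delta\Phi_\alpha+\Sigma^{(r)}_{\alpha\beta}\delta\Phi_\beta+\Lambda^{(r)}_\alpha\delta U-\Lambda^{l(r)}_\alpha A/m,\end{aligned} \tag{A1}$$

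with a sum over $\beta$. The coefficient matrix is symmetric, because the mean fields derive from (2.6) and the equilibrium Bogoliubov amplitudes are real. Imposing $\delta U=\delta V+g\,\delta n$ and $\delta\mathcal E=-\eta$ gives the usual relations of the dielectric formalism.

Now apply the gauge transformation

$$\Phi\to e^{i\vartheta}\Phi,\quad \hat\psi\to e^{i\vartheta}\hat\psi,\quad \Delta\to e^{2i\vartheta}\Delta,\quad U\to U-\partial_t\vartheta,\quad \mathbf A\to\mathbf A+\nabla\vartheta.$$

The equation for $\hat\psi$ is covariant. The subtraction in $\tilde m$ removes the $1/|\mathbf s|$ singularity of $\langle\hat\psi(\mathbf r+\mathbf s/2)\hat\psi(\mathbf r-\mathbf s/2)\rangle$. This function acquires the factor $e^{2i\vartheta(\mathbf r)}[1+O(s^2)]$, so $\tilde m\to e^{2i\vartheta}\tilde m$. Since $u$ depends only on $|\Delta|$, Eq. (2.5) is covariant too. Thus $n$ and $\mathcal J$ are unchanged, and $\mathcal E$ remains zero.

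Take an infinitesimal $\vartheta\propto e^{i(\mathbf k\cdot\mathbf r-\omega t)}$ with $\mathrm{Im}\,\omega>0$, which leaves the initial state unaffected. Then

$$\delta U=i\omega\vartheta,\qquad A=ik\vartheta,\qquad \delta\Phi_\alpha=i\alpha\sqrt{n_c}\,\vartheta,$$

and the left-hand sides of (A1) vanish. This gives

$$\begin{aligned}\omega\chi^{(r)}_{nn}&=\frac km\chi^{l(r)}_{Jn}-\sqrt{n_c}\,\big[\Lambda^{(r)}_1-\Lambda^{(r)}_2\big],\\ \omega\chi^{l(r)}_{Jn}&=\frac km\big[\chi^{l(r)}_{JJ}+mn\big]-\sqrt{n_c}\,\big[\Lambda^{l(r)}_1-\Lambda^{l(r)}_2\big],\\ \omega\Lambda^{(r)}_\alpha&=\frac km\Lambda^{l(r)}_\alpha+\sqrt{n_c}\,\big[\omega-\alpha(\varepsilon_k-\mu)\big]-\sqrt{n_c}\,\big[\Sigma^{(r)}_{\alpha1}-\Sigma^{(r)}_{\alpha2}\big],\end{aligned} \tag{A2}$$

which are the three generalized Ward identities.
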